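\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\vol}{\operatorname{vol}}

\title{Tight Stabilization Bounds for Influence Propagation\\ from a Random Initial State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider sequential majority and minority processes in which a node may change its color when at least a $\frac{1+\lambda}{2}$ fraction of its edges are in conflict. The initial coloring is uniformly random, while the graph and the order of the switches are adversarial. Papp and Wattenhofer showed that stabilization can take polynomially more than $n$ steps if $\lambda<\frac13$, and takes $O(n\log n)$ steps if $\lambda>\frac12$. They left open the range in between, and the correct exponent below $\frac13$.

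We determine the exponent for every $\lambda\in(0,1)$. Let $1+f(\lambda)$ be the known exponent for a worst-case initial coloring. The best bound that holds with high probability on all graphs is $\Theta(n^{1+f(\lambda)})$ for $\lambda<\frac13$, it is $\widetilde\Theta(n^{7/6})$ for $\lambda=\frac13$, and it is $\Theta(n(\log n)^{f(\lambda)})$ for $\lambda>\frac13$. In particular, as $\lambda$ passes through $\frac13$, the exponent jumps from $\frac43$ to $\frac76$ and then to $1$.
\end{abstract}

\section{Introduction}

Many networks consist of agents that keep adjusting their state to that of their neighbors. In a \emph{majority process}, the nodes of a two-colored graph try to agree with their neighbors, as people do when they form opinions. In a \emph{minority process} they try to disagree, as radio stations do when they select frequencies. We study the sequential version of both processes under \emph{proportional switching}: one node switches at a time, and it may only do so if at least a $\frac{1+\lambda}{2}$ fraction of its neighbors push it to.

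If an adversary chooses the graph, the initial coloring and the order of the switches, then such a process can last for $n^{1+f(\lambda)\pm o(1)}$ steps, where $f$ decreases continuously from $1$ to $0$ \cite{prop}. Papp and Wattenhofer \cite{random} asked how much is gained by choosing the initial coloring at random. They proved a lower bound of $\Omega(n^{1+f(2\lambda/(1-\lambda))-\varepsilon})$ for $\lambda<\frac13$, and an upper bound of $O(n\log n)$ for $\lambda>\frac12$. As open problems, they named the interval $[\frac13,\frac12]$ and better upper bounds for $\lambda<\frac13$.

Their lower bound becomes linear as $\lambda$ approaches $\frac13$, which suggests a gradual transition. We show that the transition is abrupt. Our main results (Sections \ref{sec:lower} and \ref{sec:upper}) hold for both processes:

\begin{itemize}
\item for $\lambda<\frac13$, there are graphs that w.h.p.\ allow $\Omega(n^{1+f(\lambda)})$ steps, and no initial coloring of any graph allows more than $O(n^{1+f(\lambda)})$. A random start thus saves at most a constant factor. The exponent tends to $\frac43$ as $\lambda\to\frac13$.

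\item for $\lambda=\frac13$, every graph stabilizes in $\widetilde O(n^{7/6})$ steps w.h.p., and there are graphs that w.h.p.\ allow $\widetilde\Omega(n^{7/6})$ steps.

\item for $\lambda>\frac13$, every graph stabilizes in $O(n(\log n)^{f(\lambda)})$ steps w.h.p. This is optimal for each such $\lambda$. The bound is attained w.h.p.\ if $\lambda<\frac12$, and with probability $n^{-c}$ for any constant $c>0$ if $\lambda\ge\frac12$.
\end{itemize}

We also show that the expected stabilization time is $O(n)$ for $\lambda>\frac12$, and we sharpen the bounds of \cite{prop} for a worst-case initial coloring to $\Theta(n^{1+f(\lambda)})$.

\section{Related work}

The convergence of threshold dynamics has been studied since the work of Goles and Olivos \cite{goles}. If nodes switch for any improvement, then both processes can take an almost quadratic number of steps \cite{majority,minority}, and a random initial coloring does not prevent this \cite{random}. Other work on random initial colorings mostly concerns special graphs, such as expanders \cite{mnt} or random graphs \cite{goelsah}. To our knowledge, the bounds of \cite{prop,random} quoted above are the best previous ones for proportional switching in general graphs.

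Our proofs do not rely on the theorems of these two papers, but they use several of their ideas. The function $f$ is from \cite{prop}, as are the use of $\frac1f$-th powers as a potential and the design of levels that trade degree for switching frequency. We add a schedule that loses only a constant factor over all levels and works from any initial coloring of the levels. This avoids the change from $\lambda$ to $\frac{2\lambda}{1-\lambda}$ in \cite{random}. The chains in Lemma \ref{lem:open} are a variant of the Growing Phase of \cite{random}, and the case $k=1$ of Lemma \ref{lem:raise} is essentially its Control Phase.

Our upper bound for $\lambda\ge\frac13$ introduces an auxiliary game between the nodes. We analyze this game with standard methods: McShane's Lipschitz extension \cite{mcshane}, approximation by sampling (Maurey's method) and chaining \cite{vershynin}, and a negative offset term in the spirit of \cite{offset}.

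\section{Model definition and tools}

\subsection{Preliminaries}

Let $G$ be a simple undirected graph on $n$ nodes. We write $N(v)$ for the neighborhood and $d_v$ for the degree of a node $v$, and $\vol(S)=\sum_{v\in S}d_v$. A \emph{coloring} assigns a color $x_v\in\{+1,-1\}$ to each node. Let $J=1$ for majority and $J=-1$ for minority processes. An edge $uv$ is a \emph{conflict} if $Jx_ux_v=-1$. The \emph{field} at $v$ is
\[ h_v=J\sum_{u\in N(v)}x_u . \]
Given $\lambda\in(0,1)$, a node $v$ may switch from $-\tau$ to $\tau$ if $\tau h_v\ge\lambda d_v$, that is, if it has at least $\frac{1+\lambda}{2}d_v$ conflicts. Isolated nodes never switch. A switch of $v$ lowers the number of conflicts by at least $\lambda d_v$, so every process has fewer than $n^2$ steps.

A \emph{process} is a sequence of colorings $x(0),\dots,x(T)$, each obtained from the previous one by a single switch. We write $s_v$ for the number of switches of $v$. The initial coloring $\xi=x(0)$ is uniformly random, unless stated otherwise. The \emph{stabilization time} is the largest $T$ over all processes starting from $\xi$. In particular, the adversary knows $\xi$.

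An event holds \emph{with high probability} (w.h.p.) if its probability is $1-O(n^{-c})$ for some $c>0$. Constants may depend on $\lambda$, but never on the graph. A tilde, as in $\widetilde O$, hides powers of $\log n$, and $y^+=\max(y,0)$.

\subsection{The function $f(\lambda)$}

The exponent of \cite{prop} is
\[ f=f(\lambda)=\max_{0<\varphi\le\frac{1-\lambda}{2}}\frac{\log\frac{1-\varphi}{\lambda+\varphi}}{\log\frac{1-\varphi}{\varphi}}
=\max_{\lambda<y\le1}\frac{\log y}{\log\frac{y-\lambda}{1+\lambda}}\;\in(0,1), \]
where we substituted $y=\frac{\lambda+\varphi}{1-\varphi}$. With $p=1/f$, the definition gives $y^p\ge\frac{y-\lambda}{1+\lambda}$, or equivalently
\begin{equation}\label{eq:key}
y-y^p\le\lambda(1+y^p)\qquad\text{for all }y\in[0,1].
\end{equation}
We fix a maximizer $y=r\in(\lambda,1)$ and put $\rho=\frac{r-\lambda}{1+\lambda}$, so that $r=\rho^f$. The identity $y^3-\frac{3y-1}{4}=\frac14(y+1)(2y-1)^2$ shows that $f(\frac13)=\frac13$.

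\subsection{Standard tools}\label{sec:tools}

A \emph{step function} is a right-continuous, piecewise constant function on $[0,\infty)$ with finitely many jumps, and $\|\cdot\|$ is the supremum norm. We use the following facts.

\begin{enumerate}
\item[(T1)] \emph{Hoeffding's inequality} \cite{vershynin}. Let $X=\sum_i(X_i-\E X_i)$ with independent $|X_i|\le b_i$, and let $b^2=\sum_i b_i^2$. Then $\E e^{\alpha X}\le e^{\alpha^2b^2/2}$ and $\Pr(|X|\ge y)\le2e^{-y^2/(2b^2)}$.

\item[(T2)] A sum of independent indicators with total mean $\mu$ reaches an integer $k\ge1$ with probability at most $\mu^k/k!\le(e\mu/k)^k$.

\item[(T3)] Independent random step functions $F_i$ with at most $q$ jumps each satisfy $\E\|\sum_i(F_i-\E F_i)\|\le8(q+1)(\sum_i\E\|F_i\|^2)^{1/2}$. A proof is in Appendix \ref{app}.

\item[(T4)] $M$ hyperplanes divide $\mathbb R^q$ into at most $\sum_{i\le q}\binom Mi$ open regions \cite{matousek}. This is at most $\theta^{-q}e^{\theta M}$ for every $\theta\in(0,1]$.

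\item[(T5)] Every finite game has a mixed Nash equilibrium \cite{nash}.
\end{enumerate}

\section{Basic observations}

\subsection{Balanced sets}

A set $S$ of nodes is \emph{$\epsilon$-balanced} if $|\sum_{v\in S}\xi_v|\le\epsilon|S|$. This always refers to the initial coloring. By (T1), it fails with probability at most $2e^{-\epsilon^2|S|/2}$. For $\lambda>\frac12$, a second moment version of this fact already gives a linear bound.

\begin{theorem}\label{th:linear}
For $\lambda>\frac12$, the expected stabilization time of any graph is at most $n/(2\lambda-1)^2$.
\end{theorem}

\begin{proof}
Let $S$ be the set of nodes that switch in a process, and let $X=\sum_vs_vd_v\ge\vol(S)$. The number of conflicts drops by at least $\lambda X$, and only edges incident to $S$ change. Hence $\lambda X\le\sum_{v\in S}\frac12(d_v+|h_v(0)|)$. By Cauchy--Schwarz,
\[ (2\lambda-1)X\le\sum_{v\in S}|h_v(0)|\le X^{1/2}\Big(\sum_{v:\,d_v>0}h_v(0)^2/d_v\Big)^{1/2}. \]
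The claim follows from $T\le X$ and $\E h_v(0)^2=d_v$.
\end{proof}

\subsection{Nodes that switch often}

For all other upper bounds, it is enough to control the volume of the nodes that switch at least a constant number of times.

\begin{lemma}\label{lem:volume}
Let $K\ge1$ be a constant integer. In any process from any initial coloring, the set $H=\{v:s_v\ge K\}$ satisfies $T=O(n+n^{1-f}\vol(H)^f)$.
\end{lemma}

\begin{proof}
For an edge $uv$, let $g_v(u)$ be the number of switches of $v$ that remove a conflict from $uv$, minus the number that create one. Then
\[ \sum_{u\in N(v)}g_v(u)\ge\lambda d_vs_v,\qquad g_v(u)+g_u(v)\le1,\qquad |g_u(v)|\le s_u. \]
For a real $z\ge K$, let $\bar s_v=\min(s_v,z)$. Give node $v$ the weight $a_v=\bar s_v^{\,p-1}$ if $v\in H$, and $a_v=0$ otherwise. On an edge with $s_u\le s_v$,
\[ a_vg_v(u)+a_ug_u(v)\le a_v+s_u(a_v-a_u)\le K(a_u+a_v)+\lambda(a_u\bar s_u+a_v\bar s_v). \]
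The second inequality is immediate if $u\notin H$. If $u\in H$, then $s_u(a_v-a_u)=\bar s_u(\bar s_v^{\,p-1}-\bar s_u^{\,p-1})$, and it follows from \eqref{eq:key} with $y=\bar s_u/\bar s_v$.

Put $A(z)=\sum_vd_v(s_v-z)^+$ and $\Sigma(z)=\sum_vd_va_v$. Summing over all edges gives
\[ \lambda z^{p-1}A(z)\le K\,\Sigma(z). \]
By the mean value theorem, $\Sigma(2z)-\Sigma(z)=O(z^{p-2})A(z)$, and therefore $\Sigma(2z)\le(1+O(1/z))\Sigma(z)$. The product of these factors over $z=K,2K,4K,\dots$ converges. Since $\Sigma$ is nondecreasing, we get $\Sigma(z)=O(\Sigma(K))=O(\vol(H))$ for all $z$. Hence
\[ T\le nz+A(z)\le nz+O(\vol(H)\,z^{1-p}), \]
and we choose $z=\max(K,(\vol(H)/n)^f)$.
\end{proof}

\begin{corollary}\label{cor:worst}
For every $\lambda\in(0,1)$ and every initial coloring, the stabilization time is $O(n^{1+f(\lambda)})$.
\end{corollary}

\section{Lower bound constructions}\label{sec:lower}

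\begin{theorem}\label{th:lower}
Consider majority or minority processes with proportional switching. For each of the following statements and all large $n$, there is a graph on $n$ nodes that satisfies it.
\begin{enumerate}
\item[(a)] If $\lambda<\frac13$, the stabilization time is $\Omega(n^{1+f(\lambda)})$ w.h.p.
\item[(b)] If $\lambda=\frac13$, it is $\Omega((n/\log n)^{7/6})$ w.h.p.
\item[(c)] If $\lambda<\frac12$, it is $\Omega(n(\log n)^{f(\lambda)})$ w.h.p.
\item[(d)] For any $\lambda$ and any constant $c>0$, it is $\Omega(n(\log n)^{f(\lambda)})$ with probability at least $n^{-c}$.
\item[(e)] For any $\lambda$, it is $\Omega(n^{1+f(\lambda)})$ for some initial coloring.
\end{enumerate}
\end{theorem}

All our graphs are bipartite. Inverting the colors on one side turns majority processes into minority processes and preserves the uniform distribution, so we only treat majority processes. We \emph{join} two sets by adding all edges between them. We \emph{turn} an independent set to a color by switching all its nodes that have the other color. A set is \emph{untouched} as long as none of its nodes has switched.

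The parts of our constructions communicate through the following interface.

\begin{definition}[Source]
A \emph{source of order $k$ with $B$ blocks of size $m$} is a bipartite graph on $O(Bm)$ nodes, together with $B$ disjoint sets of $m$ nodes (the \emph{blocks}) on one of its sides. Each node in a block may get up to $m$ further neighbors outside the source, called its \emph{outputs}. Some blocks are declared \emph{good}, depending only on the initial colors within the source.

The source must be able to execute $k$ successive \emph{commands}. A command is a sequence of switches within the source that is allowed whatever the current colors of the outputs are. After the $j$-th command, all good blocks have color $(-1)^{j-1}$. The source has \emph{reliability} $q$ if each block is good with probability at least $q$.
\end{definition}

A source is untouched before its first command. By symmetry, we can also use it in \emph{mirrored} form, starting with color $-1$. Throughout the section, $m$ is sufficiently large. The construction has three phases.

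\begin{itemize}
\item The \emph{Seeding Phase} builds a source of order $1$ for any $\lambda<\frac12$.
\item The \emph{Raising Phase} increases the order to any constant. It can start from order $1$ if $\lambda<\frac13$, and from order $2$ if $\lambda<\frac12$.
\item The \emph{Amplification Phase} converts each block into $\Omega(m^{1+f})$ switches.
\end{itemize}

These phases prove part (a). The other parts use different initial sources, which we describe in Sections \ref{sec:crit}--\ref{sec:rare}.

\subsection{Seeding Phase}

\begin{lemma}\label{lem:open}
For $\lambda<\frac12$, there is a source of order $1$ with one block of size $m$ and reliability $1-O(1/m)$.
\end{lemma}

\begin{proof}
Choose a small $\epsilon$ such that $1/\epsilon$ is an integer, $(1+\epsilon)^2(\lambda+\epsilon)\le1-\lambda$ and $1-3\epsilon\ge\lambda(2+2\epsilon)$. The source consists of disjoint independent sets, arranged in a tree that is directed towards the block. Each set is joined to its predecessors and to its successor. Suppose the successor of a set is untouched and $\epsilon$-balanced. By the choice of $\epsilon$, we can turn the set to $+1$ in either of two situations:
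\begin{enumerate}
\item[(i)] it has one predecessor, of color $+1$ and size $a$, and its successor has size at most $(1+\epsilon)^2a$;
\item[(ii)] it has two predecessors of size $a$, one of color $+1$ and one untouched and $\epsilon$-balanced, and its successor has size at most $2\epsilon a$.
\end{enumerate}

A \emph{chain} from size $a_0\ge2/\epsilon$ to size $a'$ is a path of sets with sizes $a_{i+1}=\min(a',\lfloor(1+\epsilon)a_i\rfloor)$, ending when $a'$ is reached. It has $O(a')$ nodes. Take a complete binary tree of sets, directed towards its root, of depth $\lceil2\log_2\ln m\rceil$. The sets at depth $i$ have size $\lceil\sqrt m\rceil\epsilon^{-i}$. Make each leaf the end of its own chain, which starts from a large constant size $a_0$. So far we have used $m^{1/2+o(1)}$ nodes. Finally, make the root the start of a chain to size $3m$, and let the block be the successor of the last set.

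A chain ending in a leaf is \emph{lucky} if its first set initially has color $+1$ and its other sets are $\epsilon$-balanced. Since the sizes grow geometrically, this has probability at least $2^{-a_0-1}$ when $a_0$ is large. There are at least $\ln^2m$ such chains, and they are disjoint. So with probability $1-O(1/m)$, some chain is lucky and all sets of size at least $\sqrt m$ are $\epsilon$-balanced. In this case the block is good. We follow the path from a lucky chain to the block, turning its sets to $+1$ by (i) and (ii). A node of the block then has field at least $2m$ and degree at most $4m$, so the block can be turned as well.
\end{proof}

\subsection{Raising Phase}

\begin{lemma}\label{lem:raise}
Let $k$ be a constant with $\lambda<\frac{k}{k+2}$. A source of order $k$ with $B$ blocks of size $m$ and reliability $q$ yields a source of order $k+1$ with $B$ blocks of size $\Theta(m)$ and reliability $q^{k+2}-e^{-\Omega(m)}$.
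\end{lemma}

\begin{proof}
Choose $\epsilon\in(0,1)$ with $k-3\epsilon\ge\lambda(k+2+\epsilon)$. Take copies $S_2,\dots,S_{k+1}$ of the source, and two mirrored copies. The $b$-th new block has $\lfloor\epsilon m\rfloor$ nodes and is joined to the $b$-th block of all $k+2$ copies. It is good if these blocks are good and the two in the mirrored copies are $\epsilon$-balanced.

In the $j$-th new command, we bring every copy to color $(-1)^{j-1}$, with the following exceptions. For $j=1$, the mirrored copies stay untouched. For $j\ge2$, the copy $S_j$ keeps its previous color. In this way, each copy receives at most $k$ commands. In the direction $(-1)^{j-1}$, the old blocks contribute at least $(k-2\epsilon)m$ to the field of a good new block if $j=1$, and exactly $km$ if $j\ge2$. With at most $\epsilon m$ outputs per node, we can therefore turn the new block to $(-1)^{j-1}$.
\end{proof}

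\subsection{Amplification Phase}

\begin{lemma}\label{lem:amp}
For every $\lambda\in(0,1)$ there are constants $k_0$ and $k_1$ with the following property. Given a source of order $k_0$ with $B$ blocks of size $m$, we can extend $k_1$ disjoint copies of it to a bipartite graph on $O(Bm)$ nodes whose stabilization time is $\Omega(B'm^{1+f})$. Here $B'$ is the number of indices $b$ such that the $b$-th block is good in all copies.
\end{lemma}

We attach a separate \emph{amplifier} to the $b$-th blocks, for each $b$. All amplifiers follow the same schedule, so one command serves all of them, and it suffices to describe a single one. It consists of levels. From one level to the next, the number of edges shrinks by a factor of about $\rho$, and the switching frequency grows by a factor $1/r$.

\paragraph{Staggered inputs.}
The levels are divided into \emph{groups}, and \emph{move $j$} of a group (for $j\in\mathbb Z$) turns it to $(-1)^j$. Let $\beta=\frac12(\frac1r-1)>0$. For a \emph{shift} $\theta\in[0,1/r)$, define
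\[ k_\theta(j)=j+2\lfloor\beta j+\theta\rfloor . \]
We want a parent group with shift $\theta$ to make its move $j$ between the moves $k_\theta(j)-1$ and $k_\theta(j)$ of each of its child groups. Suppose this is so, and consider move $k$ of a child. The last move of the parent has index at least $k-i$ exactly if $k_\theta(k-i)\le k$, that is, if
\[ \beta k+\theta<\beta i+\lfloor i/2\rfloor+1 . \]
The parent has the wrong color $-(-1)^k$ exactly if the smallest such integer $i$ is odd. As $1+2\beta=1/r$, this means that $\beta k+\theta$ lies in $[1,1+\beta)$ modulo $1/r$. If the child has $Q$ parents with equally spaced shifts, then at most $\beta rQ+1$ of them have the wrong color. Hence
\begin{equation}\label{eq:stagger}
(-1)^k\cdot(\text{sum of the colors of the $Q$ parent groups})\ \ge\ Q-2\beta rQ-2=rQ-2 .
\end{equation}

\paragraph{The graph.}
Fix an integer $\ell$ with $(1+\beta/2)^{\ell-1}>12$. Let $Q_i=(i+i_0)^2$, where $i_0$ is a positive integer with $\rho i_0^2\ge4$, and let $\Theta_i=\{j/(rQ_i):0\le j<Q_i\}$. The levels are $i=0,\dots,I$, where $I=\lfloor\log m/\log(1/\rho)\rfloor$. Level $i$ has a group of $g_i$ nodes for each string
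\[ (\theta_i,\dots,\theta_{i+\ell-1})\in\Theta_i\times\dots\times\Theta_{i+\ell-1}. \]
The shift of this group is $\theta_i$. Its children are the groups $(\theta_{i+1},\dots,\theta_{i+\ell-1},\theta)$ of level $i+1$ with $\theta\in\Theta_{i+\ell}$, and it is joined to all of them. The sizes are
\begin{equation}\label{eq:sizes}
g_0=m,\qquad g_1=\lfloor m/Q_\ell\rfloor,\qquad g_{i+1}=\big\lfloor(\rho Q_{i-1}-2)\,g_{i-1}/Q_{i+\ell}\big\rfloor .
\end{equation}
Instead of children, each node of level $I$ gets $Q_{I+\ell}\,g_{I+1}$ private neighbors of degree $1$. Thus a node of level $i\ge1$ has $Q_{i-1}g_{i-1}$ neighbors in its parents and $Q_{i+\ell}\,g_{i+1}$ further neighbors, which we again call outputs. The $k_1=Q_0\cdots Q_{\ell-1}$ groups of level $0$ are the blocks of the sources. Their nodes have at most $m$ outputs, as required.

Without rounding, the ratio $g_{i+1}/g_{i-1}$ is positive, at most $\rho$, and equal to $\rho(1-O(1/i))$. Rounding changes each $g_i$ by $O(1)$ in total. So for $i\le I+1$ we have $g_i=O(m\rho^{i/2})$ and $g_i\ge\sqrt m/(\log m)^{O(1)}$. Level $i$ has $(i+2)^{O(1)}$ groups, so all levels together have $O(m)$ nodes. Let $E_i$ be the number of edges from level $i$ to its outputs. Then $E_0=\Theta(m^2)$ and
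\[ \frac{E_i}{E_{i-1}}=\frac{Q_{i+\ell}\,g_{i+1}}{Q_{i-1}\,g_{i-1}}=\rho\Big(1-\frac{2}{\rho Q_{i-1}}\Big)\Big(1-O\Big(\frac1{g_{i+1}}\Big)\Big). \]
The error terms have a bounded sum, so the number of degree-$1$ nodes is $E_I=\Theta(\rho^Im^2)=\Theta(m)$.

\paragraph{The schedule.}
Since children share their parents, we have to show that all the desired interleavings are compatible. Write $\{y\}=y-\lfloor y\rfloor$. For integers $j$, let
\[ \kappa_\theta(j)=k_\theta(j)-\tfrac34+\tfrac12\{\beta j+\theta\}
= j+\tfrac32\lfloor\beta j+\theta\rfloor+\tfrac12(\beta j+\theta)-\tfrac34 , \]
and extend $\kappa_\theta$ to $\mathbb R$ by linear interpolation. Then $\kappa_\theta(j)\in[k_\theta(j)-\frac34,k_\theta(j)-\frac14]$, the slope of $\kappa_\theta$ is at least $1+\beta/2$, and $|r\kappa_\theta(y)-y|\le3$ for all $y$. We schedule move $j$ of the group $(\theta_i,\dots,\theta_{i+\ell-1})$ at time
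\[ r^{i+\ell}\cdot\big(\kappa_{\theta_{i+\ell-1}}\circ\dots\circ\kappa_{\theta_i}\big)(j). \]
This differs from $r^ij$ by at most $c_1r^i$, where $c_1=3/(1-r)$.

Consider this group and one of its children, and let $F=\kappa_{\theta_{i+\ell-1}}\circ\dots\circ\kappa_{\theta_{i+1}}$. In units of $r^{i+\ell}$, move $j$ of the parent is at time $F(\kappa_{\theta_i}(j))$, and move $k$ of the child is within $3$ of $F(k)$. The slope of $F$ exceeds $12$, and $|\kappa_{\theta_i}(j)-k|\ge\frac14$. Hence the two times differ, and the parent's move comes first exactly if $k_{\theta_i}(j)\le k$. This is the desired interleaving.

\begin{proof}[Proof of Lemma \ref{lem:amp}]
Call a group \emph{on schedule} if it has the color of its most recent scheduled move. If the parents of a group on level $i\ge1$ are on schedule, then its move is allowed regardless of its outputs. Indeed, by \eqref{eq:stagger} we only need
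\[ (rQ_{i-1}-2)g_{i-1}-Q_{i+\ell}\,g_{i+1}\ \ge\ \lambda\,(Q_{i-1}g_{i-1}+Q_{i+\ell}\,g_{i+1}), \]
which follows from \eqref{eq:sizes} and $\rho=\frac{r-\lambda}{1+\lambda}$.

Consecutive moves of a group on level $i$ are at most $(2c_1+1)r^i$ apart. Let $t_0=0$, $t_i=t_{i-1}+(2c_1+1)r^i$ and $t_\infty=\lim_i t_i=O(1)$. A constant number $k_0$ of commands per source keeps level $0$ on schedule during $[0,t_\infty+1]$. On level $i\ge1$, we execute all moves in $(t_{i-1},t_\infty+1]$. By induction these moves are allowed, and level $i$ is on schedule from time $t_i$ on, whatever its initial colors were.

During $[t_\infty,t_\infty+1]$, each group of level $I$ makes $r^{-I}-O(1)=\Omega(m^f)$ moves. After each of them, we turn the attached degree-$1$ nodes to the new color. This gives $\Omega(m^{1+f})$ switches in each amplifier whose blocks are all good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}(a)]
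Start from Lemma \ref{lem:open} with $m=\Theta(n)$. Since $\lambda<\frac13$, Lemma \ref{lem:raise} applies for all $k\ge1$. It gives a source of order $k_0$ with one block of size $\Theta(n)$ and reliability $1-O(1/n)$. Now apply Lemma \ref{lem:amp}. Here and below, we add isolated nodes to reach exactly $n$ nodes.
\end{proof}

\subsection{A source for $\lambda=\frac13$}\label{sec:crit}

At $\lambda=\frac13$, the step from order $1$ to order $2$ has no room for a linear number of outputs. However, the random fluctuation of the initial colors pays for about $\sqrt n$ of them.

\begin{proof}[Proof of Theorem \ref{th:lower}(b)]
By Lemma \ref{lem:open}, take a source with a block $A^+$ of size $m^2$, and a mirrored source with a block $A^-$ of size $2m^2+4m$. Join $m$ new blocks of size $m$ to $A^+\cup A^-$. They are all good if $A^+$ and $A^-$ are good and $\sum_{v\in A^-}\xi_v\ge3m$. By the central limit theorem, this has probability $\Omega(1)$.

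A new node has degree at most $3m^2+5m$, so a field of $m^2+2m$ allows it to switch. The first command turns $A^+$ to $+1$, which gives a field of at least $m^2+3m-m$. The second turns $A^-$ to $-1$, which gives a field of at most $-m^2-3m$. So we have a source of order $2$ with reliability $\Omega(1)$.

Apply Lemmas \ref{lem:raise} and \ref{lem:amp}. We get $\E B'=\Omega(m)$ and $B'\le m$, so $B'=\Omega(m)$ with probability $\Omega(1)$. Thus a graph on $O(m^2)$ nodes allows $\Omega(m\cdot m^{4/3})$ steps with constant probability. Take $\Theta(\log n)$ disjoint copies with $m^2=\Theta(n/\log n)$.
\end{proof}

\subsection{A source for $\lambda<\frac12$}

Above $\frac13$, we exploit that the adversary can adapt the \emph{order} of the switches to the initial colors. One traversal of a tree can do this on logarithmically many scales at once.

\begin{lemma}\label{lem:tree}
For $\lambda<\frac12$ and large $D$, there is a source of order $2$ with $\Theta(3^D)$ blocks of size $\Theta(D)$ and reliability $1-e^{-\Omega(D)}$.
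\end{lemma}

\begin{proof}
Choose $\epsilon>0$ with $1-5\epsilon\ge\lambda(2+4\epsilon)$, then a large integer $C$, and let $m=\lfloor\epsilon D\rfloor$. We use an auxiliary complete ternary tree of depth $D$, in which each inner vertex has a left, a middle and a right subtree. For a leaf $b$, let $a_b$ be the number of middle steps on the path from the root to $b$. Each leaf gets two sets $A_b^+$ and $A_b^-$ of $CD$ nodes. Each leaf with $a_b\ge D/4$ also gets a block $X_b$ of $m$ nodes. This applies to most leaves, since $a_b$ is binomial with mean $D/3$ for a random leaf.

Each inner vertex gets a single node $u$, called a \emph{hub}. We join $u$ to the sets $A_b^+$ of its left subtree, the blocks $X_b$ of its middle subtree, and the sets $A_b^-$ of its right subtree. So $X_b$ is joined to $a_b$ hubs.

Finally, we take three sources from Lemma \ref{lem:open} with block size $CD3^D$, the second and third mirrored. The block of the first is joined to all $A_b^+$, and that of the second to all $A_b^-$. Each $X_b$ is joined to a set $A_b^0$ of $a_b$ nodes in the block of the third. The resulting graph is bipartite.

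The block $X_b$ is good if the three source blocks are good, all sets $A^\pm_{b'}$ are $\epsilon$-balanced, and both $A_b^0$ and the set of hubs joined to $X_b$ are $\epsilon$-balanced. For large $C$, this fails with probability $e^{-\Omega(D)}$. If no block is good, the commands do nothing.

In the first command, we run the first two sources. From then on we can turn $A_b^\pm$ to $\pm1$ at any time, since each of its nodes is adjacent to at most $D$ hubs. We then traverse the tree recursively.
\begin{itemize}
\item At a hub $u$ with $\xi_u=-1$: traverse the left subtree, switch $u$, traverse the middle subtree, and then the right one.
\item At a hub $u$ with $\xi_u=+1$: traverse the right subtree, then the middle one, switch $u$, and traverse the left subtree.
\item At a leaf $b$: turn $A_b^+$ to $+1$ and $A_b^-$ to $-1$. If $b$ has a good block, turn $X_b$ to $+1$.
\end{itemize}
When a hub is to switch, its neighbors in one outer subtree all have the desired color, and those in the other are untouched and $\epsilon$-balanced. Its field in the desired direction is thus at least a $\frac{(1-\epsilon)CD-m}{2CD+m}\ge\lambda$ fraction of its degree.

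In both cases, a hub has color $+1$ while its middle subtree is traversed. So when we reach a good block $X_b$, its nodes have field at least $(1-\epsilon)a_b-m$ and degree at most $2a_b+m$. Since $m\le4\epsilon a_b$, we can turn $X_b$ to $+1$.

After the traversal, every hub has switched exactly once. The colors of the hubs joined to a good block $X_b$ therefore sum to at most $\epsilon a_b$ again. In the second command, we run the third source. This turns $A_b^0$ to $-1$, and by the same calculation we can turn $X_b$ to $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}(c)]
Apply Lemmas \ref{lem:tree}, \ref{lem:raise} and \ref{lem:amp} with $D3^D=\Theta(n)$. We have $\E(B-B')\le Bn^{-\Omega(1)}$, so $B'\ge B/2$ w.h.p.\ by Markov's inequality. This gives $\Omega(3^DD^{1+f})=\Omega(n(\log n)^f)$ steps.
\end{proof}

\subsection{A source for arbitrary $\lambda$}\label{sec:rare}

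\begin{proof}[Proof of Theorem \ref{th:lower}(d) and (e)]
Let $C\ge\frac{1+\lambda}{1-\lambda}$ be an integer. Take sets $A_0,\dots,A_{2k_0-1}$ with $|A_{2i}|=C^{k_0-i}m$ and $|A_{2i+1}|=C^{k_0-1-i}Bm$, join consecutive sets, and split the last set into $B$ blocks of size $m$. For $i\ge1$, a node of $A_i$ has at least $C$ times as many neighbors in $A_{i-1}$ as elsewhere. So whenever $A_{i-1}$ is monochromatic, we can turn $A_i$ to its color.

Declare all blocks good if $A_{2k_0-2j}$ initially has color $(-1)^{j-1}$ for all $j=1,\dots,k_0$. The $j$-th command passes the color of this set along the path to the blocks. This is a source of order $k_0$, and only $O(m)$ initial colors are prescribed. By Lemma \ref{lem:amp}, a graph on $O(Bm)$ nodes allows $\Omega(Bm^{1+f})$ steps with probability at least $2^{-O(m)}$. For (d), let $m$ be a small constant times $\log n$, and $B=\Theta(n/m)$. For (e), let $B=1$ and $m=\Theta(n)$.
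\end{proof}

\section{Upper bounds for $\lambda\ge\frac13$}\label{sec:upper}

In this section, $3\lambda=1+2\delta$ with $\delta\in[0,1)$. By Lemma \ref{lem:volume}, our task is to bound the volume of the nodes that switch often.

The intuition behind the threshold is as follows. A node that is invited to take a prescribed color only switches with probability $\frac12$, so on average it moves the field of each neighbor by $1$. To invite a node $v$ in both directions, its field must travel from about $0$ to $\lambda d_v$ and then to $-\lambda d_v$. This is a distance of $3\lambda d_v$, which is too far if $\lambda>\frac13$.

The difficulty is that the adversary knows $\xi$, and Lemma \ref{lem:tree} shows that this helps. We proceed in three steps. First, we assign costs to the nodes so that their sum is nonnegative, while nodes that switch often have very negative cost. Second, we bound the cost of $v$ by $\xi_v$ times a Lipschitz function of sums over $N(v)$. Third, we show that these sums are nearly determined by a small sample of nodes, so these functions cannot be strongly correlated with $\xi$.

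\subsection{Views and costs}

We begin with a single node of degree $d\ge1$.

\begin{definition}[View, history]
A \emph{view} is a tuple $\V=(h,Y,Z,w)$ of two step functions $h,Y$ and two numbers $Z,w$, with $\|Y\|\le2w$ and $|Z|\le w$. A \emph{history} consists of an initial color $\tau_0$ and $s\ge0$ switching times $0\le t_1<\dots<t_s$. We write $\tau_j=(-1)^j\tau_0$. The history is \emph{legal} for $\V$ if $\tau_jh(t_j)\ge\lambda d$ for $j=1,\dots,s$.
\end{definition}

\begin{definition}[Action, cost]
Given a history, an \emph{action} is either \emph{passive}, or it is an \emph{active} triple $(\sigma,a,b)$, where $\sigma=\pm1$, $0\le a\le b$, and $[a,b]$ contains all switching times. For an active action, let
\[ \Lambda(h)=(\sigma+\tau_0)\,h(a)+2\sum_{j=1}^s\tau_jh(t_j)-\tau_sh(b). \]
The \emph{cost} of an action under the view $\V$ is
\[ (2s-1)w+\tau_0Z\quad\text{if passive},\qquad\qquad(1+\delta)d-\Lambda(h)+\tau_0Y(a)\quad\text{if active}. \]
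The cost of a history is the minimum cost of its actions. For $\tau=\pm1$, let $C^\tau(\V)$ be the supremum of the costs of the legal histories with initial color $\tau$.
\end{definition}

For two views $\V$ and $\V'$, we write $\Delta_1=\|h-h'\|$ and $\Delta_2=\max(\|Y-Y'\|,|Z-Z'|,|w-w'|)$. The next lemma says that under similar views, the two initial colors cannot both have a large cost. This is where $\lambda\ge\frac13$ is used.

\begin{lemma}\label{lem:cost}
(i) A legal history has cost at most $2w-\frac23(s-2)^+d$.

(ii) Any two views satisfy $C^{+1}(\V)+C^{-1}(\V')\le2\Delta_2+(3\Delta_1-2\delta d)^+$.
\end{lemma}

\begin{proof}
(i) If $s\le1$, the passive action costs at most $2w$. If $s\ge2$, the action $(\tau_1,t_1,t_s)$ has $\Lambda(h)\ge(2s-1)\lambda d$. It costs at most $2w+(1+\delta-3\lambda)d-2\lambda(s-2)d$, which proves the claim.

(ii) Take a legal history for $\V$ that starts from $+1$ and has $s$ switches, and a legal history for $\V'$ that starts from $-1$ and has $s'$ switches. If $s+s'\le1$, the two passive actions together cost at most $|w-w'|+|Z-Z'|\le2\Delta_2$.

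Otherwise, let $a$ and $b$ be the earliest and the latest switching time in the two histories, and let $\sigma$ be the color adopted by a switch at time $a$. We use the action $(\sigma,a,b)$ for both histories, and bound $\Lambda(h)+\Lambda'(h')$ from below. The terms $(\sigma+1)h(a)+(\sigma-1)h'(a)$ equal $2\sigma h(a)$ or $2\sigma h'(a)$, so they contribute at least $2\lambda d-2\Delta_1$. Each switch contributes at least $2\lambda d$. For the two final terms, there are two cases.
\begin{itemize}
\item If $s+s'$ is even, the final colors are opposite, and the two terms sum to at least $-\Delta_1$.
\item If $s+s'$ is odd, then $s+s'\ge3$ and the final colors are equal. The two terms, together with the term of one switch at time $b$, sum to at least $-\Delta_1$.
\end{itemize}
In both cases at least two switch terms remain, so $\Lambda(h)+\Lambda'(h')\ge6\lambda d-3\Delta_1$. The two costs thus sum to at most $2(1+\delta)d-6\lambda d+3\Delta_1+\Delta_2=3\Delta_1-2\delta d+\Delta_2$.
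\end{proof}

\subsection{A game between the nodes}

Fix an initial coloring $\xi$ and a process $x(0),\dots,x(T)$, and ignore isolated nodes. A switch between $x(t)$ and $x(t+1)$ has time $t$. This gives each node a history, with initial color $\xi_v$. We regard a function on $\{0,\dots,T\}$ as a step function by evaluating it at $\min(\lfloor t\rfloor,T)$.

Now let each node $u$ choose an action for its history, with times in $\{0,\dots,T\}$. If $u$ is passive, put $y_u=0$ and $z_u=m_u=0$. If it plays $(\sigma_u,a_u,b_u)$, put $m_u=1$, $z_u=J\sigma_u$ and
\[ y_u(t)=J(\sigma_u+x_u(t))\cdot\begin{cases}0&\text{if }t<a_u,\\ 1/2&\text{if }t=a_u,\\ 1&\text{if }t>a_u,\end{cases}\qquad t=0,\dots,T. \]
Node $v$ pays the cost of its action under the view $(h_v,Y_v,Z_v,w_v)$, where $h_v$ is its field and
\[ (Y_v,Z_v,w_v)=\sum_{u\in N(v)}(y_u,z_u,m_u). \]
In particular, $w_v$ counts the active neighbors of $v$. The history of $v$ is legal for this view.

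\begin{lemma}\label{lem:game}
For any choice of actions, the sum of all costs is at least $\delta\sum_vw_v$.
\end{lemma}

\begin{proof}
Let $S$ be the set of active nodes. We may assume that $b_v$ is strictly larger than all switching times of $v$, since $h_v$ does not change when $v$ switches. Then $x_v(t)=\xi_v$ for $t\le a_v$, and $x_v(t)=x_v(T)$ for $t\ge b_v$. By linearity, $\Lambda_v(h_v)=\sum_{u\in N(v)}J\Lambda_v(x_u)$. We bound these terms edge by edge.

First let $v\in S$ and $u\notin S$. The function $x_u$ is the constant $\xi_u$ plus $s_u$ steps of height $\pm2$. The functional $\Lambda_v$ maps the constant $1$ to $\sigma_v$. Now take a switching time $t$ of $u$, and the unit step between $t$ and $t+1$. It is mapped to $\sigma_v$ if $t<a_v$, to $-x_v(t)$ if $a_v\le t<b_v$, and to $0$ if $t\ge b_v$. Hence
\[ J\Lambda_v(x_u)\le\xi_uz_v+2s_u . \]

Next let $u,v\in S$. The switch terms in $\Lambda_v(x_u)+\Lambda_u(x_v)$ are the increments of the product $x_ux_v$, so
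\begin{align*}
\Lambda_v(x_u)+\Lambda_u(x_v)={}&\big[x_u(T)x_v(T)-x_v(T)x_u(b_v)-x_u(T)x_v(b_u)\big]\\
&+\big[(\sigma_v+\xi_v)x_u(a_v)+(\sigma_u+\xi_u)x_v(a_u)-\xi_u\xi_v\big].
\end{align*}
In the first bracket, the term with the larger of $b_u,b_v$ cancels $x_u(T)x_v(T)$, so this bracket is $\pm1$. If $a_u\le a_v$, then $x_v(a_u)=\xi_v$, and the second bracket equals $\sigma_vx_u(a_v)+\xi_v(\sigma_u+x_u(a_v))$. The case $a_v\le a_u$ is symmetric, and for $a_u=a_v$ we average the two expressions. In all cases,
\[ J\Lambda_v(x_u)+J\Lambda_u(x_v)\le2+\xi_vy_u(a_v)+\xi_uy_v(a_u). \]

Summing over all edges gives
\[ \sum_{v\in S}\Lambda_v(h_v)\le\sum_{v\notin S}(2s_vw_v+\xi_vZ_v)+\sum_{v\in S}(w_v+\xi_vY_v(a_v)). \]
So the total cost is at least $(1+\delta)\vol(S)-\sum_vw_v$, and $\vol(S)=\sum_vw_v$.
\end{proof}

The game is finite, so by (T5) we can fix a mixed Nash equilibrium. From now on, $\V_v=(h_v,Y_v,Z_v,w_v)$ denotes the \emph{expected} view of $v$ in this equilibrium, $c_v$ its expected cost, and $W=\sum_vw_v$. The cost of an action is affine in the view, and the nodes randomize independently. As $v$ plays a best response, $c_v$ is the cost of its history under $\V_v$. (Real times $a,b$ offer no advantage, since they can be rounded down into $\{0,\dots,T\}$.) Therefore
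\begin{equation}\label{eq:nash}
c_v\le C^{\xi_v}(\V_v),\qquad w_v\le d_v,\qquad\sum_vc_v\ge\delta W .
\end{equation}

\subsection{Separating the initial colors}

For a power of two $\omega$, let $\psi_\omega$ be the continuous function that equals $1$ at $\omega$, vanishes outside $(\omega/2,2\omega)$, and is linear on $[\omega/2,\omega]$ and on $[\omega,2\omega]$. A \emph{time change} composes $h$ and $Y$ with the same increasing bijection of $[0,\infty)$.

\begin{lemma}\label{lem:sep}
There is an integer $L=L(\lambda)$ such that for each degree $d$, the following functions of views exist. They are invariant under time changes, and the inequalities hold for both $\tau=\pm1$.
\begin{enumerate}
\item[(i)] If $\lambda=\frac13$: a function $\Phi$ with $C^\tau(\V)\le\tau\Phi(\V)$, $|\Phi(\V)|\le2w$ and
\[ |\Phi(\V)-\Phi(\V')|\le L(\Delta_1+\Delta_2). \]
\item[(ii)] If $\lambda>\frac13$: for each $\omega$, a function $\Phi_\omega$ with $\psi_\omega(w)C^\tau(\V)\le\tau\Phi_\omega(\V)$, $|\Phi_\omega(\V)|\le4\omega\psi_\omega(w)$ and
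\[ |\Phi_\omega(\V)-\Phi_\omega(\V')|\le L\big(\tfrac\omega d\Delta_1+\Delta_2\big). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that two functions $F^+,F^-$ on a metric space satisfy $F^+(\V)+F^-(\V')\le L\operatorname{dist}(\V,\V')$, and that both are at most some $L$-Lipschitz function $M\ge0$. Then
\[ \V\mapsto\sup_{\V'}\big(F^+(\V')-L\operatorname{dist}(\V,\V')\big) \]
is $L$-Lipschitz and lies between $F^+$ and $-F^-$. Both properties are preserved if we clip it to $[-M,M]$. All ingredients below are invariant under time changes, and hence so is the result.

For (i), take $F^\pm=C^{\pm1}$, $M=2w$ and $L=3$, and apply Lemma \ref{lem:cost}.

For (ii), take $F^\pm=\psi_\omega(w)C^{\pm1}$, $M=4\omega\psi_\omega(w)$ and $L=\lceil12/\delta\rceil$. Then $M$ is $8$-Lipschitz, and $F^\pm\le M$ by Lemma \ref{lem:cost}(i). If $3\Delta_1>2\delta d$, then $F^+(\V)+F^-(\V')\le8\omega\le L\frac\omega d\Delta_1$. Otherwise, assume by symmetry that $\psi_\omega(w)\ge\psi_\omega(w')$. We may also assume $\psi_\omega(w)>0$, so that $C^{+1}(\V)\le4\omega$. Lemma \ref{lem:cost}(ii) gives
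\begin{align*}
F^+(\V)+F^-(\V')&=\psi_\omega(w')\big(C^{+1}(\V)+C^{-1}(\V')\big)+\big(\psi_\omega(w)-\psi_\omega(w')\big)C^{+1}(\V)\\
&\le2\Delta_2+\tfrac2\omega\Delta_2\cdot4\omega\le L\Delta_2 .\qedhere
\end{align*}
\end{proof}

We write $\Phi_v$ and $\Phi_{v,\omega}$ for these functions with $d=d_v$. They depend neither on $\xi$ nor on the process.

Let $K=\max(68,32L)$ and $H=\{v:s_v\ge K\}$. The functions $x_u,y_u$ may have many jumps if $u\in H$, so we remove them from the views. Let $(x^\circ_u,y^\circ_u)$ be $(0,0)$ for $u\in H$ and $(x_u,y_u)$ otherwise. We call $(Jx_u^\circ,y_u^\circ,z_u,m_u)$ the \emph{record} of $u$. Its entries take values in $\{0,\pm1,\pm2\}$, and its two functions have at most $K+1$ jumps each, all at integer times below $n^2$. Let $\V_v^\circ$ be the expected sum of the records in $N(v)$. This is again a view, and its distances from $\V_v$ satisfy
\begin{equation}\label{eq:trunc}
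\Delta_1\le|N(v)\cap H|,\qquad\Delta_2\le2|N(v)\cap H| .
\end{equation}
Finally, Lemma \ref{lem:cost}(i) and $K\ge68$ give
\begin{equation}\label{eq:heavy}
c_v\le-8d_v-\tfrac K2d_v\qquad\text{for all }v\in H .
\end{equation}

\subsection{The case $\lambda=\frac13$}

\begin{theorem}\label{th:crit}
Consider majority or minority processes with $\lambda=\frac13$ and a uniformly random initial coloring. On any graph, the stabilization time is $O(n^{7/6}(\log n)^{2/3})$ with probability $1-O(n^{-2})$.
\end{theorem}

\begin{proof}
By \eqref{eq:nash} and Lemma \ref{lem:sep}(i), we have $c_v\le\xi_v\Phi_v(\V_v)$. By \eqref{eq:heavy}, this holds with a margin of $\frac K2d_v$ for $v\in H$. By \eqref{eq:trunc}, replacing each $\V_v$ by $\V_v^\circ$ changes the sum of the right-hand sides by at most $3L\vol(H)$. Since $\sum_vc_v\ge0$, we obtain
\[ \tfrac K4\vol(H)\le\langle\xi,\phi\rangle,\qquad\text{where }\phi=(\Phi_v(\V_v^\circ))_v . \]

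We now approximate $\phi$ by vectors from small fixed sets. For a power of two $k\le n$, draw $k$ independent samples, each consisting of a uniformly random node and a record of this node drawn from the equilibrium. Estimate $\V_v^\circ$ by $\frac nk$ times the sum of the sampled records that belong to nodes of $N(v)$. By (T1) and a union bound over all nodes and times, some outcome has $\Delta_1+\Delta_2=O(n\sqrt{\log n/k})$ for every $v$. Fix such an outcome, and let $\phi^{(k)}$ be the vector obtained by applying the functions $\Phi_v$ to the estimates.

There are $n^{O(1)}$ possible records. Hence $\phi^{(k)}$ belongs to a set of $n^{O(k)}$ vectors that depends only on $G$ and $k$. With $\phi^{(1/2)}=0$, the difference $\phi^{(k)}-\phi^{(k/2)}$ thus belongs to a fixed set of $n^{O(k)}$ vectors whose entries are $O(n\sqrt{\log n/k})$. By (T1), with probability $1-O(n^{-3})$ over $\xi$, every vector in this set has inner product
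\[ O\big(n\sqrt{\log n/k}\cdot\sqrt{nk\log n}\big)=O(n^{3/2}\log n) \]
with $\xi$. For the largest $k$, the entries of $\phi-\phi^{(k)}$ are $O(\sqrt{n\log n})$.

Summing over the $O(\log n)$ values of $k$, we find that with probability $1-O(n^{-2})$, every process from $\xi$ has $\vol(H)=O(n^{3/2}\log^2n)$. Lemma \ref{lem:volume} with $f=\frac13$ completes the proof.
\end{proof}

\subsection{The case $\lambda>\frac13$}

Now the term $\delta W$ in \eqref{eq:nash} absorbs small relative errors. It is therefore enough to sample constantly many neighbors of each node.

\begin{theorem}\label{th:upper}
Consider majority or minority processes with $\lambda>\frac13$ and a uniformly random initial coloring. On any graph, the stabilization time is $O(n(\log n)^{f(\lambda)})$ with probability $1-O(n^{-2})$.
\end{theorem}

\begin{proof}
Let $\eta=\delta/18$. Let $k$ be a constant power of two that is sufficiently large in terms of $\eta$, $L$ and $K$. The \emph{scales} are the powers of two $\omega\in[2k,2n]$. Their functions $\psi_\omega$ sum to $1$ on $[2k,n]$, and to at most $1$ elsewhere. Since $c_v\le2w_v$, Lemma \ref{lem:sep}(ii) gives
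\[ c_v\le4k+\xi_v\sum_\omega\Phi_{v,\omega}(\V_v). \]
The sum has absolute value at most $8w_v\le8d_v$, so by \eqref{eq:heavy} there is a margin of $\frac K2d_v$ for $v\in H$. The views $\V_v$ and $\V_v^\circ$ have the same last entry. So only the at most two scales with $\psi_\omega(w_v)>0$ contribute for either of them, and these satisfy $\omega\le2d_v$. By \eqref{eq:trunc}, passing to $\V_v^\circ$ changes the sum by at most $8L|N(v)\cap H|$. With \eqref{eq:nash}, we obtain
\begin{equation}\label{eq:main}
\delta W+\tfrac K4\vol(H)\le4kn+\sum_\omega\sum_v\xi_v\Phi_{v,\omega}(\V_v^\circ).
\end{equation}

\emph{Sampling.} Fix a scale $\omega$. Give each node $u$ an independent uniform label $\zeta_u\in[0,1]$, and independently draw its record from the equilibrium. Let $R=\{u:\zeta_u\le2k/\omega\}$. For a node $v$ with $d_v\ge\omega/2$, let $R_v=\{u\in N(v):\zeta_u\le k/d_v\}\subseteq R$, and let $X_v$ be the number of active nodes in $N(v)\cap R$. The view
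\[ \hat\V_v=\Big(\frac{d_v}{k}\sum_{u\in R_v}Jx_u^\circ,\ \ \frac{\omega}{2k}\sum_{u\in N(v)\cap R}(y_u^\circ,z_u,m_u)\Big) \]
has expectation $\V_v^\circ$. Let $U_\omega$ be the set of nodes with $d_v\ge\omega/2$, $|R_v|\le2k$ and $k<X_v<4k$. The last condition says that $\psi_\omega$ is positive at the last entry of $\hat\V_v$. Put $\hat\phi_{v,\omega}=\Phi_{v,\omega}(\hat\V_v)$ for $v\in U_\omega$, and $\hat\phi_{v,\omega}=0$ otherwise. We claim that
\begin{equation}\label{eq:err}
\sum_\omega\E\big|\hat\phi_{v,\omega}-\Phi_{v,\omega}(\V_v^\circ)\big|\le\eta w_v,\qquad\qquad\sum_\omega\omega\Pr(v\in U_\omega)\le17w_v .
\end{equation}

Scales with $d_v<\omega/2$ contribute nothing to either sum. Among the others, first consider $\omega\le8w_v$. By (T3), the distances between $\hat\V_v$ and $\V_v^\circ$ satisfy $\E\Delta_1=O(Kd_v/\sqrt k)$ and $\E\Delta_2=O(K\sqrt{w_v\omega/k})$. Moreover, $\Pr(|R_v|>2k)\le1/k$ by Chebyshev's inequality. So the expected error at this scale is $O(LK\sqrt{w_v\omega/k})$. In total, these scales contribute $O(LKw_v/\sqrt k)$ to the first sum and at most $16w_v$ to the second.

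If $\omega>8w_v$, then $\Phi_{v,\omega}(\V_v^\circ)=0$ and $|\hat\phi_{v,\omega}|\le4\omega$. As $X_v$ has mean $2kw_v/\omega$, (T2) gives $\Pr(v\in U_\omega)\le(2ew_v/\omega)^k$. These scales contribute $O((e/4)^kw_v)$ to both sums. None of the hidden constants in these estimates depends on $k$, so \eqref{eq:err} holds for large $k$.

\emph{Counting.} For given labels $\zeta$, both $U_\omega$ and the values $\hat\phi_{v,\omega}$ are determined by the records of the nodes in $R$. Define
\[ \Gamma_\omega(\xi,\zeta)=\max\sum_{v\in U_\omega}\big(\xi_v\hat\phi_{v,\omega}-\eta\omega\big), \]
where the maximum is over all assignments of records to $R$ that arise from some initial coloring, process and choice of actions. This family does not depend on $\xi$. Let $\bar\Gamma_\omega(\xi)=\E_\zeta\Gamma_\omega(\xi,\zeta)$. By \eqref{eq:err}, the double sum in \eqref{eq:main} is at most $\sum_\omega\bar\Gamma_\omega(\xi)+18\eta W$. So every process from $\xi$ satisfies
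\begin{equation}\label{eq:final}
\tfrac K4\vol(H)\le4kn+\sum_\omega\bar\Gamma_\omega(\xi).
\end{equation}

To bound $\Gamma_\omega$, fix $\zeta$. The \emph{type} of a record consists of $z_u$, $m_u$ and the sequences of values taken by its two functions, without the jump times. There are $e^{O(|R|)}$ ways to choose types for the nodes of $R$, and they determine $U_\omega$. Fix the types. The jump times then form an integer point in a space of dimension $O(|R|)$.

For $v\in U_\omega$, at most $6k$ step functions contribute to $\hat\V_v$, so there are only $O(1)$ relevant jumps. Since $\Phi_{v,\omega}$ is invariant under time changes, $\hat\phi_{v,\omega}$ is determined by the order of these jumps, including ties. This order is in turn determined by the position of our integer point relative to $O(1)$ hyperplanes of the form $t-t'=\frac12$. Let $\alpha=\eta/16$. We apply (T4) to all these $O(|U_\omega|)$ hyperplanes, with a sufficiently small constant $\theta$. It shows that the number of possible vectors $(\hat\phi_{v,\omega})_v$ for the given types is at most
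\[ \exp\big(O(|R|)+\tfrac12\alpha\eta|U_\omega|\big). \]
For each of these vectors, (T1) and $|\hat\phi_{v,\omega}|\le4\omega$ give
\[ \E_\xi\exp\Big(\frac\alpha\omega\sum_{v\in U_\omega}(\xi_v\hat\phi_{v,\omega}-\eta\omega)\Big)\le\exp\big((8\alpha^2-\alpha\eta)|U_\omega|\big)=\exp\big(-\tfrac12\alpha\eta|U_\omega|\big). \]
Summing over all vectors and types yields $\E_\xi\exp(\alpha\Gamma_\omega/\omega)\le e^{O(|R|)}$.

The size of $R$ is binomial with mean $2kn/\omega$. By Jensen's inequality, it follows that $\E_\xi\exp(\alpha\bar\Gamma_\omega/\omega)\le e^{O(n/\omega)}$. By Markov's inequality, $\bar\Gamma_\omega\le O(n+\omega\log n)$ with probability at least $1-n^{-3}$. There are $O(\log n)$ scales, and their sum is at most $4n$. So with probability $1-O(n^{-2})$, inequality \eqref{eq:final} gives $\vol(H)=O(n\log n)$ for every process from $\xi$. The theorem follows from Lemma \ref{lem:volume}.
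\end{proof}

\section{Conclusion}

Table \ref{tab} combines Corollary \ref{cor:worst} with Theorems \ref{th:lower}, \ref{th:crit} and \ref{th:upper}. A random initial coloring guarantees almost linear stabilization on all graphs exactly if the switching threshold $\frac{1+\lambda}{2}$ exceeds $\frac23$. Below this threshold, it is asymptotically no better than the worst initial coloring.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Range & Previous lower bound & Previous upper bound & This paper\\
\midrule
$\lambda<\frac13$ & $\Omega(n^{1+f(2\lambda/(1-\lambda))-\varepsilon})$ & $O(n^{1+f(\lambda)+\varepsilon})$ & $\Theta(n^{1+f(\lambda)})$\\[2pt]
$\lambda=\frac13$ & $\Omega(n)$ & $O(n^{4/3+\varepsilon})$ & $\widetilde\Theta(n^{7/6})$\\[2pt]
$\frac13<\lambda\le\frac12$ & $\Omega(n)$ & $O(n^{1+f(\lambda)+\varepsilon})$ & $\Theta(n(\log n)^{f(\lambda)})$\\[2pt]
$\lambda>\frac12$ & $\Omega(n)$ & $O(n\log n)$ & $\Theta(n(\log n)^{f(\lambda)})$\\
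\bottomrule
\end{tabular}
\caption{The best bound on the stabilization time that holds w.h.p.\ on all graphs. The previous bounds are from \cite{prop,random}.}
\label{tab}
\end{table}

For $\lambda<\frac12$, the largest expected stabilization time obeys the same bounds. For $\lambda>\frac12$ it is $\Theta(n)$, by Theorem \ref{th:linear} and the example of a perfect matching. Two questions about logarithmic factors remain open. We have not determined the power of $\log n$ at $\lambda=\frac13$. And at $\lambda=\frac12$, we only know that the largest expected stabilization time lies between $\Omega(n)$ and $O(n(\log n)^{f(1/2)})$.

\appendix

\section{A maximal inequality for step functions}\label{app}

We include the standard proof of (T3). Let $\varepsilon_i$ be independent uniform signs. Comparing each $F_i$ with an independent copy gives the symmetrization inequality
\[ \E\Big\|\sum_i(F_i-\E F_i)\Big\|\le2\,\E\Big\|\sum_i\varepsilon_iF_i\Big\| . \]
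Condition on the $F_i$, and write $F_i(t)=\sum_{j=0}^qb_{ij}\mathbf 1[t\ge t_{ij}]$ with $|b_{ij}|\le2\|F_i\|$. For a fixed $j$, sort the indices $i$ by $t_{ij}$. Every value of the function $\sum_i\varepsilon_ib_{ij}\mathbf 1[t\ge t_{ij}]$ is then a partial sum of the sequence $(\varepsilon_ib_{ij})_i$. By Doob's $L^2$ inequality, the largest absolute partial sum has expectation at most $2(\sum_ib_{ij}^2)^{1/2}\le4(\sum_i\|F_i\|^2)^{1/2}$. Summing over $j$, and then averaging over the $F_i$ with Jensen's inequality, proves (T3).

\end{document}
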